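\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\HH}{\mathbf H}
\newcommand{\g}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\hT}{\hat T}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title[Orbits with degenerate Gauss mappings]
{Orbits of orthogonal representations with degenerate Gauss mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the tangentially degenerate orbits $G/G_v$ of an arbitrary
orthogonal representation of a compact connected Lie group under the condition
$\rank G-\rank G_v\le 2$. They are the real parts of highest weight orbits,
one infinite series for $Sp(p)\times SU(2)$, and one adjoint orbit of $G_2$.
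The bound $2$ is best possible. The condition holds automatically for
tangentially degenerate orbits of $s$-representations, so the result extends
the classification of Ikawa, Sakai and Tasaki. We also determine all
tangentially degenerate orbits of the irreducible taut representations.
\end{abstract}

\maketitle

\section{Introduction}

The Gauss mapping of a submanifold in a sphere is degenerate when the tangent
great sphere stays constant along a family of curves. Compact submanifolds with
this property are subject to strong restrictions. By a theorem of Ferus
\cite{Ferus}, the rank of the Gauss mapping is either zero or not less than a
number determined by the dimension. Homogeneous hypersurfaces with degenerate
Gauss mappings were classified by Ishikawa \cite{Ishikawa}. Ishikawa, Kimura and
Miyaoka \cite{IKM} obtained examples of higher codimension from isoparametric
hypersurfaces and from complex submanifolds. Ikawa, Sakai and Tasaki \cite{IST}
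then determined the tangentially degenerate orbits of $s$-representations.
Their method rests on the restricted root system, which diagonalizes the shape
operators of the orbits.

In this paper we consider an arbitrary orthogonal representation of a compact
connected Lie group $G$, irreducible or not. There is no restricted root system
in this generality. We use instead the subgroup $L$ which preserves the tangent
great sphere at a point $v$. If $L$ contains a maximal torus, the orbit passes
through the real part of a weight vector, and a count of weights shows that this
vector is a highest weight vector, with explicit exceptions. We shall prove that
$L$ contains a maximal torus whenever the orbit is tangentially degenerate and
$\rank G-\rank G_v\le2$. For $s$-representations no assumption on the rank is
needed. As a result, the orbits through long roots in \cite{IST} are instances of
a construction which applies to every nontrivial irreducible representation,
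and the orbit through a short root of $G_2/SO(4)$ is the first member of an
infinite series. On the other hand, in our range an index of relative nullity
greater than one occurs only for orbits of $s$-representations.

The classification does not remain true when $\rank G-\rank G_v=3$. We shall see
this by determining all tangentially degenerate orbits of the irreducible taut
representations, a class which contains the irreducible $s$-representations.
For the other representations, the orbits with $\rank G-\rank G_v\ge3$ are not
classified here. Finally we list the ranks of the Gauss mappings and obtain
further examples which satisfy the Ferus equality.

\section{Submanifolds with degenerate Gauss mappings}

Let $M$ be an $l$-dimensional submanifold of a sphere centered at the origin of a
Euclidean space $V$. Its Gauss mapping sends $x\in M$ to the subspace
$\R x\oplus T_xM$ of $V$. The kernel of its differential is the space of relative
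nullity
$$
\mathcal N_x=\{X\in T_xM\mid h(X,\,\cdot\,)=0\},
$$
where $h$ is the second fundamental form in the sphere. For a homogeneous
submanifold, $\nu=\dim\mathcal N_x$ and the rank $r=l-\nu$ are constant, and $M$
is called {\it tangentially degenerate} if $\nu>0$.

Let $A(k)$ be the maximal number of pointwise independent vector fields on
$S^{k-1}$, and put $F(l)=\min\{k\mid A(k)+k\ge l\}$. If $M$ is compact, connected
and not totally geodesic, then $r\ge F(l)$ (\cite{Ferus}). The relation $r=F(l)$
is called the Ferus equality.

An $s$-representation is the isotropy representation of a symmetric space of
compact type. The following theorem is our starting point.

\begin{thm}[\cite{IST}]\label{thm:IST}
For an irreducible $s$-representation of rank at least two, the tangentially
degenerate orbits are, up to scale, the orbit through a long restricted root and,
in type $G_2$, also the orbit through a short one. In each case $\nu$ is the
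multiplicity of the root.
\end{thm}

A representation is called {\it taut} if generic squared distance functions are
$\mathbf Z_2$-perfect Morse functions on each orbit. Gorodski and Thorbergsson
proved the following.

\begin{thm}[\cite{GT1,GT2}]\label{thm:GT}
An irreducible taut representation of a compact connected Lie group has the same
orbits as an $s$-representation, or is one of the following, where $n\ge2$:
\begin{equation}\label{eq:taut}
\begin{gathered}
(Sp(n)\times SU(2),\ \HH^n\otimes_{\HH}S^3\C^2),\qquad
(Sp(n)\times U(2),\ \C^{2n}\otimes_{\C}\C^2),\\
(SO(2)\times Spin(9),\ \R^2\otimes\R^{16}).
\end{gathered}
\end{equation}
These three have cohomogeneity three. After a finite extension of the group which
does not change the orbits, the fixed space of a principal isotropy group has
dimension four, and the identity component of the normalizer acts on it by the
Hopf action of a circle.
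\end{thm}

We shall also use two classical results. The Gauss mapping of a smooth connected
complex projective variety is finite unless the variety is a linear subspace
(\cite[Ch.~I]{Zak}). A quaternionic submanifold of $\HH P^n$ is totally geodesic
(\cite{Gray}).

\section{Orbits of orthogonal representations}

Let a compact connected Lie group $G$ with Lie algebra $\g$ act orthogonally on
$V$. We do not distinguish groups with the same image in $SO(V)$. For $v\ne0$ we
call $\rank G-\rank G_v$ the {\it corank} of the orbit $M=Gv$, and we set
$$
\hT_v=\R v+\g v,\qquad N_v=\hT_v^\perp,\qquad
E_v=\{e\in\hT_v\mid \g e\subset\hT_v\}.
$$
For $e\in T_vM$ and $X\in\g$, the vector $h(e,Xv)$ is the $N_v$-component of $Xe$.
Hence $E_v=\R v\oplus\mathcal N_v$. In particular $\nu$ does not depend on the
invariant inner product. Let $L$ be the identity component of the stabilizer of
$\hT_v$, and $\fl$ its Lie algebra. We often omit the subscript $v$.

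\begin{lem}\label{lem:basic}
We have $\fl=\{X\in\g\mid Xv\in E\}$, so that $\nu=\dim Lv$. If $\nu>0$, the
following hold.
\begin{enumerate}
\item $L$ is transitive on the unit sphere of $E$. For every $e\in E-\{0\}$ we
have $\hT_e=\hT$, and $X\mapsto Xe$ induces an isomorphism $\g/\fl\to\hT/E$.
\item The numbers $r$ and $\rank G-\rank L$ are even. The corank of $M$ is at
most one if and only if $\rank L=\rank G$.
\item If $\varphi:V\to V'$ is a $G$-equivariant linear map with
$\varphi(v)\ne0$, then $\varphi$ maps $E_v$ injectively into $E_{\varphi(v)}$.
\end{enumerate}
\end{lem}

\begin{proof}
The identity $XYv=YXv+[X,Y]v$ shows that $X$ preserves $\hT$ if and only if
$Xv\in E$. Thus $\fl v=\mathcal N_v$. The group $L$ preserves $E$, and $Lv$ is open
and closed in a sphere of $E$. This gives (1).

The determinant of the isomorphism in (1) is a homogeneous polynomial in $e$ of
degree $r$ without zeros on the connected set $E-\{0\}$. So $r=\dim G/L$ is even,
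and it has the same parity as $\rank G-\rank L$. The identity component of $G_v$
lies in $L$, and the isotropy group of a transitive action on a sphere has corank
at most one. Hence $0\le\rank L-\rank G_v\le1$, and (2) follows.

Finally, $\varphi(\hT_v)=\hT_{\varphi(v)}$, and $E_v$ is an irreducible
$L$-module. This gives (3).
\end{proof}

\begin{lem}\label{lem:s}
A tangentially degenerate orbit of an $s$-representation has corank at most one.
\end{lem}

\begin{proof}
Let $\g\oplus V$ be the compact symmetric Lie algebra. Since
$\langle Xe,\xi\rangle=\langle X,[e,\xi]\rangle$, we have $[E,N]=0$, and the
centralizer of $v$ in $V$ is $\R v+N$. So $[E,E]$ annihilates $N$ and lies in
$\fl$. Take an eigenvector $e$ of $(\operatorname{ad}v)^2$ in $E\cap v^\perp$, and
put $Z=[v,e]\ne0$. The vector $[Z,e]\in E$ commutes with $v$, hence lies in
$\R v$. Thus $v,e,Z$ span a subalgebra $\mathfrak s\cong\mathfrak{su}(2)$.

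The space $\fl+E+N$ is $\operatorname{ad}\mathfrak s$-invariant and contains the
centralizer of $v$. Since $Z$ is conjugate to a multiple of $v$ under
$\exp\operatorname{ad}\mathfrak s$, it also contains the centralizer of $Z$.
Therefore $\fl$ contains a maximal abelian subalgebra of $\g$.
\end{proof}

We extend $\langle\ ,\ \rangle$ complex bilinearly to $V^\C$. Let $T$ be a maximal
torus of $G$ and $R$ the root system. For $\beta\in R$ we take root vectors
$X_\beta\in\g^\C$ with $X_{-\beta}=-\overline{X_\beta}$ and
$[X_\beta,X_{-\beta}]=\beta^\vee$. Then $X_{-\beta}$ acts as the Hermitian adjoint
of $X_\beta$. Hence a weight vector $z$ of weight $\lambda$ satisfies
\begin{equation}\label{eq:norm}
\|X_\beta\bar z\|^2=\|X_{-\beta}z\|^2
=\|X_\beta z\|^2+\langle\lambda,\beta^\vee\rangle\|z\|^2 .
\end{equation}
Let $W_\lambda$ be the group generated by the reflections $s_\beta$ with
$\beta\perp\lambda$. We follow \cite{Bourbaki} for root systems, and regard the
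roots of $\mathfrak{sp}(1)$ as long.

\begin{lem}\label{lem:roots}
Let $\lambda\ne0$ be an integral weight with $2\lambda=\alpha+\gamma$ for distinct
roots $\alpha,\gamma$. Then $\alpha\perp\gamma$ and
$\langle\lambda,\alpha^\vee\rangle=\langle\lambda,\gamma^\vee\rangle=1$.
Moreover one of the following holds.
\begin{enumerate}
\item[(a)] $\alpha$ and $\gamma$ are long roots of two different ideals
$\mathfrak{sp}(p)$ and $\mathfrak{sp}(q)$.
\item[(b)] They belong to one simple ideal and are conjugate under $W_\lambda$.
\item[(c)] They have different lengths and belong to an ideal of type $B_3$ or
$G_2$. Then $\lambda$ is a weight of the spin representation or a short root,
respectively.
\end{enumerate}
\end{lem}

\begin{proof}
Both $\langle\gamma,\alpha^\vee\rangle=2\langle\lambda,\alpha^\vee\rangle-2$ and
$\langle\alpha,\gamma^\vee\rangle$ are even. As $\alpha\ne\pm\gamma$, they vanish.
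If $\alpha$ and $\gamma$ belong to different simple ideals, then $\alpha/2$ and
$\gamma/2$ are integral. This happens only for long roots of type $C$, and we
get (a). Assume now that they belong to the same simple ideal.

Let $\|\alpha\|=\|\gamma\|$. Suppose that a root $\beta$ of this length satisfies
$\langle\alpha,\beta^\vee\rangle=1$. Then $\langle\gamma,\beta^\vee\rangle$ is
odd, and after replacing $\beta$ by $s_\gamma\beta$ if necessary, it equals $-1$.
The roots $\beta$ and $\beta'=s_\alpha s_\gamma\beta=\beta+\gamma-\alpha$ are
orthogonal to $\lambda$, and $s_\beta s_{\beta'}\gamma=\alpha$. If there is no such
$\beta$, then $\alpha,\gamma$ are short roots of type $B$ or long roots of type $C$.
In this case $\alpha-\gamma$ is proportional to a root, whose reflection
interchanges them. So (b) holds.

Let $\|\alpha\|\ne\|\gamma\|$. In types $B_n$ and $C_n$ the weight $\lambda$ is
conjugate to $(e_1+e_2+e_3)/2$ and $(2e_1+e_2+e_3)/2$, respectively. This is
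integral only for $B_3$. In type $F_4$ it would be shorter than a short root,
which is impossible. In type $G_2$ it is a short root.
\end{proof}

\section{Orbits of orthogonal representations with degenerate Gauss mappings}

\subsection{Tangentially degenerate orbits}

We may assume that the orbit spans $V$. By a highest weight vector we mean a
weight vector in $V^\C$ annihilated by the positive root vectors, for some maximal
torus and some ordering. The main result is the following.

\begin{thm}\label{thm:main}
Let $M$ be an orbit of an orthogonal representation $V$ of a compact connected Lie
group $G$. Assume that $M$ spans $V$ and has corank at most two. Then $M$ is
tangentially degenerate if and only if it is one of the following.
\begin{enumerate}
\item[(I)] $M=G(z+\bar z)$, where $z\in V^\C$ is a highest weight vector of
non-zero weight.
\item[(II)] $G=Sp(p)\times SU(2)$ and $V^\C=\C^{2p}\otimes S^n\C^2$, where $p\ge1$
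and $n\ge3$ is odd, and $M=G(z+\bar z)$ with $z=x\otimes w_1$. Here
$x\in\C^{2p}$ is a highest weight vector and $w_1\in S^n\C^2$ has weight $1$.
\item[(III)] $M$ is, up to scale, the adjoint orbit of $G_2$ through a short root.
\end{enumerate}
All these orbits have corank at most one. Unless $M$ is the whole sphere, $\nu$ is
given by Table~\ref{table}.
\end{thm}

By Lemma~\ref{lem:s} the assumption on the corank is superfluous for
$s$-representations. It is of course also superfluous if $\rank G\le2$.
We shall see in Theorem~\ref{thm:taut} that it cannot be relaxed to corank three.

First we examine the listed orbits. For (III) we have $\nu=2$ by
Theorem~\ref{thm:IST}, and the corank is zero.

\begin{pro}\label{pro:I}
An orbit of type {\rm(I)} is tangentially degenerate and has corank at most one.
It has $\nu=1$, unless it is the whole sphere or $V$ is one of the following
$s$-representations:
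\begin{enumerate}
\item the adjoint representation of a simple group of rank at least two
$(\nu=2)$,
\item $\HH^p\otimes_\HH\HH^q$ for $Sp(p)\times Sp(q)$, $p,q\ge2$ $(\nu=3)$,
\item the traceless quaternionic Hermitian matrices for $Sp(n)$, $n\ge3$ $(\nu=4)$,
\item $\R^{26}$ for $F_4$ $(\nu=8)$.
\end{enumerate}
\end{pro}

\begin{proof}
Let $\lambda$ be the weight of $z$ and $W$ the irreducible module generated by
$z$. Put $v=z+\bar z$ and $A=\g^\C z$. Then $V^\C=W+\overline W$. For each root
$\beta$ one of $X_\beta z$, $X_\beta\bar z$ vanishes, so $\hT^\C=A+\overline A$.
The torus $T$ preserves this space and moves $v$. Lemma~\ref{lem:basic} gives the
first assertion.

Suppose that $\langle A,A\rangle=0$. The trilinear form $\langle XYz,Uz\rangle$ on
$\g^\C$ is then symmetric in $X,Y$. It is skew-symmetric in $Y,U$, because
$\langle XYz,Uz\rangle=-\langle Yz,XUz\rangle$. Therefore it vanishes, and
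$$
\fl A\subset(A+\overline A)\cap A^\perp=A .
$$
So $L$ preserves $A$, which is the affine tangent space at $[z]$ of the smooth
projective variety $G[z]\subset P(W)$. If $A=W$, then $\hT=V$ and $M$ is the whole
sphere. Otherwise the Gauss mapping of $G[z]$ is finite. Then $L$ fixes $[z]$,
and $\nu=\dim Lv=1$.

If $W\cap\overline W=0$, we can choose the invariant inner product so that
$\langle W,W\rangle=0$, and the above argument applies. It remains to consider the
case where $V^\C=W$ and $\langle A,A\rangle\ne0$. As $\langle z,A\rangle=0$, there
are roots with $\langle X_{-\alpha}z,X_{-\gamma}z\rangle\ne0$. Thus
$2\lambda=\alpha+\gamma$.

In case (a) of Lemma~\ref{lem:roots} we get (2), or a transitive action on the
sphere if $p=1$ or $q=1$. In the other cases, and when $\alpha=\gamma$, the group
is simple. Then either $\lambda$ is the highest root $\delta$, or
$\|\lambda\|^2\le\|\delta\|^2/2$. By the tables of fundamental weights in
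\cite{Bourbaki}, the representations of real type satisfying this inequality are
(3), (4), the vector representations of $SO(n)$, the (half-)spin representations
of $Spin(7)$, $Spin(8)$, $Spin(9)$, and $\R^7$ for $G_2$. All of them except (3)
and (4) are transitive on the sphere, as is the adjoint representation of rank one.
The values of $\nu$ in (1)--(4) follow from Theorem~\ref{thm:IST}.
\end{proof}

\begin{pro}\label{pro:II}
An orbit of type {\rm(II)} has dimension $4p+1$, corank one and $\nu=1$.
\end{pro}

\begin{proof}
Let $w_j\in S^n\C^2$ be a non-zero vector of weight $j$. We have
$\bar z=y\otimes w_{-1}$ for a lowest weight vector $y\in\C^{2p}$. The pairs
$(Xx,Xy)$ with $X\in\mathfrak{sp}(p)^\C$ form a hyperplane of
$\C^{2p}\oplus\C^{2p}$ which does not contain $(x,y)$. Taking $\mathfrak{su}(2)$
into account, we obtain for $v=z+\bar z$
$$
\hT^\C=\C^{2p}\otimes w_1+\C^{2p}\otimes w_{-1}
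+\C\,x\otimes w_3+\C\,y\otimes w_{-3}.
$$
This space is $T$-invariant and has dimension $4p+2$. Let $e\in E^\C$. Applying
$\mathfrak{sp}(p)$ we see that $e=x'\otimes w_1+y'\otimes w_{-1}$. Applying the
root vectors of $\mathfrak{su}(2)$ we get $x'\in\C x$ and $y'\in\C y$. Hence
$\nu=1$.
\end{proof}

\begin{rem}\rm
The degeneracy of type (I) is an instance of the constructions from complex
submanifolds of projective spaces and quadrics in \cite{IKM}. For $p=1$ the orbits
of type (II) are Hopf preimages of homogeneous two-spheres in quaternionic
projective spaces. Such spheres are classified in \cite{FPX}. The case $p=1$,
$n=3$ is the short root orbit of $G_2/SO(4)$, whose relation to the Hopf fibration
is due to Miyaoka \cite{Miyaoka}.
\end{rem}

\subsection{Tangentially non-degenerate orbits}

We shall show that the remaining orbits of corank at most two are not tangentially
degenerate. The case of corank two is treated in the Appendix
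(Proposition~\ref{pro:two}). In this subsection let $M$ be a tangentially
degenerate orbit of corank at most one which spans $V$.

By Lemma~\ref{lem:basic} we may take $T\subset L$. This torus acts non-trivially on
$E$, and $L$ is transitive on the spheres of $E$. So we may assume that
$v=z+\bar z$, where $z\in E^\C$ is a weight vector of weight $\lambda\ne0$. We set
$$
S=\{\gamma\in R\mid\langle\gamma,\lambda\rangle\ge0,\ X_\gamma z\ne0\}.
$$
If $S$ is empty, then $M$ is of type (I).

\begin{lem}\label{lem:string}
Let $\gamma\in S$. Then $\alpha=2\lambda-\gamma$ is a root, and
\begin{equation}\label{eq:chain}
X_\alpha z=0,\qquad X_{-\gamma}z=cX_\alpha\bar z,\qquad
X_\gamma\bar z=\bar cX_{-\alpha}z
\end{equation}
for some $c\ne0$. In particular $\alpha\ne\gamma$.
\end{lem}

\begin{proof}
A root $\beta$ which is not orthogonal to $\lambda$ satisfies
$|\langle\lambda,\beta^\vee\rangle|\ge1$, hence $\|\beta\|\le2\|\lambda\|$.
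It follows that
\begin{equation}\label{eq:short}
\beta\in R,\ \langle\beta,\lambda\rangle\ge0
\quad\Longrightarrow\quad\beta+2\lambda\notin R .
\end{equation}
The space $\hT^\C$ is spanned by $z$, $\bar z$ and the vectors
$X_\beta v=X_\beta z+X_\beta\bar z$, whose two terms have weights
$\beta\pm\lambda$. It is $T$-invariant, so it contains each of these terms. For a
set $\Lambda$ of weights, let $\hT(\Lambda)$ be the projection of $\hT^\C$ to the
sum of the corresponding weight spaces. By \eqref{eq:norm}, both $X_\gamma z$ and
$X_\gamma\bar z$ are non-zero.

Suppose that $\gamma=2\lambda$. Then $\hT(\pm\lambda,\pm3\lambda)$ is spanned by
the four vectors $z,\bar z,X_{\pm\gamma}v$. It contains $z$, $X_\gamma\bar z$,
$X_\gamma z$ and their conjugates. These six vectors are independent, since
$\langle X_\gamma\bar z,\bar z\rangle=0\ne\langle z,\bar z\rangle$. Hence
$\gamma\ne2\lambda$.

If $\alpha$ were not a root, $\hT(\gamma\pm\lambda)$ would be spanned by
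$X_\gamma v$ alone, by \eqref{eq:short}. But it contains $X_\gamma z$ and
$X_\gamma\bar z$. So $\alpha\in R$, and \eqref{eq:short} applied to $-\alpha$ shows
that $\langle\alpha,\lambda\rangle>0$. In particular $X_{-\alpha}z\ne0$ and
$\alpha+2\lambda\notin R$. Now
$\hT(\gamma+\lambda,\gamma-\lambda,\gamma-3\lambda)$ is spanned by $X_\gamma v$ and
$X_{-\alpha}v$. It contains $X_\gamma z$ of the first weight, $X_\gamma\bar z$ and
$X_{-\alpha}z$ of the second, and $X_{-\alpha}\bar z$ of the third. Therefore
$X_{-\alpha}\bar z=0$, and $X_\gamma\bar z$ is proportional to $X_{-\alpha}z$.
Conjugation completes the proof.
\end{proof}

\begin{pro}\label{pro:max}
If $S$ is not empty, then $M$ is of type {\rm(II)} or {\rm(III)}.
\end{pro}

\begin{proof}
Take $\gamma\in S$ and $\alpha=2\lambda-\gamma$. By Lemma~\ref{lem:roots}, no
element of $S$ is orthogonal to $\lambda$. So $X_\beta z=0$ for all
$\beta\perp\lambda$, and $S$ is $W_\lambda$-invariant. As $\alpha\notin S$, case
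(b) of that lemma does not occur. The center of $\g$ and the simple ideals
containing neither $\alpha$ nor $\gamma$ annihilate $z$, hence $V$.

In case (a) and in the case of $G_2$, the vector $X_\alpha$ commutes with
$X_\gamma$. Then \eqref{eq:chain} gives
$X_\gamma X_{-\gamma}z=|c|^2X_\alpha X_{-\alpha}z=|c|^2z$, and
\begin{equation}\label{eq:cas}
X_{-\gamma}X_\gamma z=(|c|^2-1)z\ne0,\qquad
\bar z=X_{-\alpha}X_\alpha\bar z=c^{-1}X_{-\alpha}X_{-\gamma}z .
\end{equation}
Thus $z$ generates $V^\C$ in these cases.

{\it Case} (a). If $q\ge2$, the long root $\gamma=2e_1$ of $\mathfrak{sp}(q)$ is
the sum of $e_1+e_2$ and $e_1-e_2$. Neither lies in $S$, since
$2\lambda-(e_1\pm e_2)$ is not a root. This contradicts $X_\gamma z\ne0$, so $q=1$.
By Lemma~\ref{lem:string} no root of $\mathfrak{sp}(p)$ lies in $S$. Hence $z$ is a
highest weight vector of $\C^{2p}$ with respect to $\mathfrak{sp}(p)$. With respect
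to the second factor it has weight $1$, and it is an eigenvector of the Casimir
operator by \eqref{eq:cas}. So it generates a module $S^n\C^2$ with $n$ odd, and
$n\ge3$ because $X_\gamma z\ne0$. This is type (II).

{\it Case of $B_3$}. We may put $\lambda=(e_1+e_2+e_3)/2$. If $\alpha$ were short,
all $X_{e_i}$ and their brackets would annihilate $z$, and $S$ would be empty.
Hence $S=\{e_1,e_2,e_3\}$. Then $z$ and $\bar z$ generate half-spin representations
of the subalgebra $\mathfrak{so}(6)$ of long roots, so that
$X_{e_1+e_3}X_{e_1+e_2}\bar z=0$. Applying $X_{e_1+e_3}$ to
$X_{-e_3}z=cX_{e_1+e_2}\bar z$, we get $X_{e_1}z=0$. This is a contradiction.

{\it Case of $G_2$}. Let $a$ and $b$ be the short and the long simple root, and put
$\lambda=2a+b$. As in the previous case $\gamma$ must be short, so $S=\{a,a+b\}$.
The corresponding roots $\alpha$ are $3a+2b$ and $3a+b$. The vector $\bar z$
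generates a three-dimensional module of the subalgebra $\mathfrak{su}(3)$ of long
roots, so
\begin{equation}\label{eq:su3}
X_{3a+2b}X_{3a+b}\bar z=0 .
\end{equation}
Put $u=X_{a+b}z\ne0$. Clearly $X_bu=0$. Up to non-zero factors,
$$
u=X_{2a+b}X_{-a}z=X_{3a+2b}X_{2a+b}\bar z .
$$
By \eqref{eq:chain} we have
$$
X_{2a+b}X_a\bar z\in\C X_{2a+b}X_{-3a-2b}z=\C X_{-a-b}z=\C X_{3a+b}\bar z .
$$
Therefore $X_aX_{2a+b}\bar z\in\C X_{3a+b}\bar z$. Since $X_a$ commutes with
$X_{3a+2b}$, equation \eqref{eq:su3} yields $X_au=0$. So $u$ is a highest weight
vector of the adjoint representation. It generates $V^\C$ by \eqref{eq:cas}. Thus
$V=\g$, and $v$ lies in the subalgebra $\mathfrak{su}(2)$ of the short root
$\lambda$. This is type (III).
\end{proof}

Propositions \ref{pro:I}, \ref{pro:II} and \ref{pro:max} prove
Theorem~\ref{thm:main} for corank at most one. Proposition~\ref{pro:two} completes
its proof.

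\subsection{Taut representations}

In view of Theorem~\ref{thm:GT}, the next theorem determines the tangentially
degenerate orbits of all irreducible taut representations.

\begin{thm}\label{thm:taut}
Let $V$ be an irreducible $s$-representation or one of the representations
\eqref{eq:taut}. An orbit is tangentially degenerate if and only if it is of type
{\rm(I)}, {\rm(II)} or {\rm(III)}, or is a principal orbit of one of
\eqref{eq:taut}. In particular Theorem~\ref{thm:main} is false for corank three.
\end{thm}

\begin{proof}
For $s$-representations we use Lemma~\ref{lem:s} and Theorem~\ref{thm:main}.

The degeneracy of the principal orbits of \eqref{eq:taut} is implicit in
\cite{GT2,GOT}. Indeed, let $H$ be the principal isotropy group in
Theorem~\ref{thm:GT}, and $v\in V^H$ a principal point. The slice representation is
trivial, so the two-dimensional space $N_v$ is the orthogonal complement in $V^H$ of
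the plane of the Hopf circle through $v$. It is constant along this circle. For
$Sp(n)\times SU(2)$ the identity component of $H$ is $Sp(n-2)$, so the corank is
three. We now examine the other orbits.

{\it The first two series}. We regard $V$ as the space of quaternionic $n\times2$
matrices, on which $G'=SU(2)$ or $U(2)$ acts from the right as a subgroup of
$Sp(2)$. We use the map $v\mapsto\sigma=v^*v$, as in the theory of Clifford
foliations \cite{Radeschi}. Its fibers are the $Sp(n)$-orbits. It maps the unit
sphere onto a closed $5$-ball in the space $\mathcal H$ of Hermitian $2\times2$
matrices. The group $G'$ acts on the ball as the irreducible $SO(3)$ or as
$SO(2)\times SO(3)$. Let $\Sigma$ be the $G'$-orbit of $\sigma$. The orbit $Gv$ is
principal if and only if $\sigma$ is invertible and $\dim\Sigma=3$.

Let $\sigma$ be invertible and $\dim\Sigma\le2$. Then $N=v\mathcal S$, where
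$\mathcal S$ is the orthogonal complement of $\R\sigma+T_\sigma\Sigma$ in
$\mathcal H$. Write $v=u\sigma^{1/2}$ and
$\mathcal S'=\sigma^{1/2}\mathcal S\sigma^{1/2}$. Then $\mathcal S'$ consists of
traceless matrices, $\dim\mathcal S'\ge3$ and $N=u\mathcal S'\sigma^{-1/2}$. The
traceless part of $\mathcal H$ has a basis $P_1,\dots,P_5$ of anticommuting
involutions with $P_1,P_2,P_3\in\mathcal S'$. The matrices $1$, $P_j$,
$P_jP_k\ (j<k)$ form a basis of $M_2(\HH)$.

If $e\in E$, the condition $\mathfrak{sp}(n)e\perp N$ says that $e\xi^*$ is
Hermitian for all $\xi\in N$. Hence $e=uB\sigma^{1/2}$, where $BP_i$ is Hermitian
for $i=1,2,3$. Thus $B$ lies in
$$
\bigcap_{i=1}^3\mathcal HP_i
=\bigcap_{i=1}^3\operatorname{span}\{1,\ P_i,\ P_jP_i\ (j\ne i)\}=\R ,
$$
and $\nu=0$.

Let $\sigma$ have rank one. We write $v=xa^*$, where $x\in\HH^n$ and $a,b$ is an
orthonormal basis of $\HH^2$. Then $\hT=\HH^na^*+xUb^*$ for a real subspace
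$U\subset\HH$ with $\dim U=\dim\Sigma\in\{1,2,3\}$. For $e\in\hT$ the condition
$\mathfrak{sp}(n)e\subset\hT$ means that $e=ya^*$. The condition $\g'e\subset\hT$
then means that $yU\subset xU$. So $E$ is isomorphic to the algebra
$\{q\in\HH\mid qU\subset U\}$, which is larger than $\R$ exactly when
$\dim\Sigma=2$. In this case $\Sigma$ is a projective plane or a two-sphere, so
$G'_\sigma$ has maximal rank. As $G_v\cong Sp(n-1)\times G'_\sigma$, the corank is
one and Theorem~\ref{thm:main} applies.

{\it The case of $SO(2)\times Spin(9)$}. Let $\R^{16}=V^+\oplus V^-$ be the
decomposition into the half-spin representations of $Spin(8)$, and
$\tau\in Spin(9)$ the element acting by $\pm1$ on $V^\pm$. We have
$\mathfrak{spin}(9)=\mathfrak{spin}(8)+\mathfrak m$, where $\dim\mathfrak m=8$, and
each non-zero element of $\mathfrak m$ maps $V^\pm$ isomorphically onto $V^\mp$.
The group $Spin(9)$ is transitive on $S^{15}$. The stabilizer of $x\in V^+-\{0\}$
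is transitive on the product of the unit spheres of $V^+\cap x^\perp$ and $V^-$.
We may therefore take
$$
v=(x,y),\qquad x\in V^+,\quad y=y^++y^-\perp x,\quad y^\pm\in V^\pm,\quad
\|x\|\ge\|y\| .
$$
If $\|x\|>\|y\|$ and $y^\pm\ne0$, the orbit is principal. Three cases remain.

(i) Let $y^-=0$. If $\|x\|=\|y\|$, the orbit is of type (I). Otherwise we decompose
$\hT$ and $E$ into the $\pm1$-eigenspaces of $(\tau,\tau)$. Applying
Theorem~\ref{thm:IST} to $SO(2)\times SO(8)$ on $\R^2\otimes V^+$, we get
$E^+=\R v$. The space $\hT^-=\mathfrak mv$ has dimension $8$. Let $e=(Xx,Xy)$ be a
non-zero element of it. If $y\ne0$, then $\dim\mathfrak{spin}(8)e=13$. If $y=0$,
then $\mathfrak{so}(2)e\not\subset\hT^-$. So $E^-=0$ and $\nu=0$.

(ii) Let $y^+=0\ne y^-$. We use the involution $(\tau,-\tau)$, which normalizes $G$
and fixes $v$. The orbit $Spin(8)v=S^7\times S^7$ is not tangentially degenerate,
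so $E^+=\R v$. The space $\hT^-=\mathfrak mv+\mathfrak{so}(2)v$ has dimension at
most $9$. For every non-zero $e\in V^-\oplus V^+$, either
$\dim\mathfrak{spin}(8)e=14$, or this space has dimension $7$ and meets
$\mathfrak mv$ trivially. So $E^-=0$ and $\nu=0$.

(iii) Let $\|x\|=\|y\|$ and $y^\pm\ne0$. The $Spin(9)$-orbit has dimension
$15+6+7=28$. The orbit $Gv$ is a proper subset of a connected $29$-dimensional
Stiefel manifold, which also contains an orbit from (i). Hence $l=28$. Identify $V$
with $\C^{16}$ and $v$ with the null vector $x+\sqrt{-1}y$. Then
$\hT=\C v+\mathfrak{spin}(9)v$ is a real hyperplane of the complex hyperplane
orthogonal to $v$ for the complex bilinear form of $\C^{16}$. Since
$\mathfrak{spin}(9)$ is skew-symmetric for this form, $E$ is orthogonal to $\hT$
with respect to it. So $E\subset\C v$ and $\nu\le1$. By
Lemma~\ref{lem:basic}\,(2) we have $r\ne27$, hence $\nu=0$.
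\end{proof}

\subsection{List of tangential degeneracy}

Table~\ref{table} lists the orbits of Theorem~\ref{thm:main} other than spheres.
There $G_\lambda$ is the centralizer of the highest weight $\lambda$, and $\delta$
is the highest root.

\begin{table}[ht]
\begin{tabular}{c|l|l|l|c}
\hline
type & $G$ & $V$ & $r$ & $\nu=l-r$\\ \hline
(I) & simple, rank $\ge2$ & $\g$ & $\dim G/G_\delta-2$ & $2$\\
 & $Sp(p)\times Sp(q)$, $p,q\ge2$ & $\R^{4pq}$ & $4(p+q-2)$ & $3$\\
 & $Sp(n)$, $n\ge3$ & $\R^{2n^2-n-1}$ & $8(n-2)$ & $4$\\
 & $F_4$ & $\R^{26}$ & $16$ & $8$\\
 & \multicolumn{2}{l|}{all other cases} & $\dim G/G_\lambda$ & $1$\\ \hline
(II) & $Sp(p)\times SU(2)$ & $\R^{2p(n+1)}$ & $4p$ & $1$\\ \hline
(III) & $G_2$ & $\g_2$ & $8$ & $2$\\ \hline
\end{tabular}
\medskip
\caption{}\label{table}
\end{table}

The table gives a converse to Theorem~\ref{thm:IST}.

\begin{cor}\label{cor}
Let $M$ be an orbit of corank at most two which is not totally geodesic. If
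$\nu\ge2$, then $M$ is an orbit of an $s$-representation on its linear span, and
$\nu\in\{2,3,4,8\}$.
\end{cor}

We have $F(2^q+1)=2^q$ for $q\ge1$ (\cite{IST}). So for every $q\ge2$ the orbits of
type (II) with $p=2^{q-2}$ and $n=3,5,7,\dots$ satisfy the Ferus equality. They
have the same dimension $2^q+1$ and span spaces of arbitrarily large dimension.

\begin{rem}\rm
We do not know whether Corollary~\ref{cor} holds without the assumption on the
corank.
\end{rem}

\section{Appendix : Orbits of corank two}

\begin{pro}\label{pro:two}
An orbit of corank two is not tangentially degenerate.
\end{pro}

Suppose that $Gv$ is a counterexample. We first reduce to a group of rank three by
passing to a fixed point set.

By Lemma~\ref{lem:basic}\,(2), a maximal torus $T'$ of $G_v$ is also maximal in
$L$. As $E\cap v^\perp\cong\fl/\g_v$, the weights of $T'$ on $E^\C$ are $0$ and
those roots of $L$ which are not roots of $G_v$, each with multiplicity one. Choose
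such a root $\beta$, and let $K\subset T'$ be the kernel of the character $\beta$.
We replace $G$ by $Z_G(K)_0/K_0$, which has rank three, and $V$, $\hT$, $E$ by
their $K$-fixed subspaces. We replace $\fl$ by the image of its $K$-fixed
subalgebra. For $K$-fixed $e$, the isomorphism of Lemma~\ref{lem:basic}\,(1) is
$K$-equivariant. Thus we are in the following situation.
\begin{itemize}
\item $\fl\cong\mathfrak{su}(2)$, the space $E$ is an irreducible $\fl$-module of
dimension three, and $\g E\subset\hT=\R v+\g v$.
\item For each $e\in E-\{0\}$, the map $X\mapsto Xe$ induces an isomorphism
$\g/\fl\to\hT/E$.
\item The element $Z=\beta^\vee/2\in\fl^\C$ has integral eigenvalues on $\g^\C$ and
$V^\C$.
\end{itemize}
We denote the $k$-eigenspaces of $Z$ in $\g^\C$, $\hT^\C$, $V^\C$ by $\g(k)$,
$\hT(k)$, $V(k)$. The space $E^\C$ has a basis $z,v,\bar z$ with eigenvalues
$1,0,-1$. Taking $e=v$ we obtain
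\begin{equation}\label{eq:dim}
\dim\hT(k)=\dim\g(k).
\end{equation}

\begin{lem}\label{lem:flag}
We have $\g(0)z\subset\hT(1)$ and $\dim\g(0)z>(\dim\g(0)+1)/2$.
\end{lem}

\begin{proof}
The inclusion is clear. Consider the orbit of $[z]\in P(V^\C)$ under the
centralizer of $Z$ in $G$. If $X\in\g$ and $Xz\in\C z$, then $X(z+\bar z)\in E$, so
$X\in\fl$. Hence the isotropy group of this orbit is one-dimensional, and the orbit
has real dimension $\dim\g(0)-1$. Its tangent space spans $\g(0)z/\C z$ over $\C$.
If the inequality failed, the orbit would be a complex projective variety. By
Borel's fixed point theorem a maximal torus would fix one of its points. This is
impossible, since the rank is three.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:two}]
We describe the $\fl$-module $\g/\fl$ by the list of the highest $Z$-eigenvalues of
its irreducible summands. By \eqref{eq:dim} it is isomorphic to $\hT/E$. The
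isomorphism given by $e=z+\bar z$ interchanges even and odd eigenvalues. So
$\g/\fl$ has as many even eigenvalues as odd ones. It follows that the list has as
many even entries as odd ones, and that $\dim\g\equiv3\pmod4$. From the compact Lie
algebras of rank three and their subalgebras $\mathfrak{su}(2)$ (see \cite{CM}) we
get the following possibilities.
$$
\begin{array}{l|l}
\hline
\g&\g/\fl\\ \hline
\mathfrak{su}(2)\oplus\mathfrak{su}(2)\oplus\R&(1,0)\\
\mathfrak{su}(3)\oplus\mathfrak{su}(2)&(2,1)\\
\mathfrak{so}(5)\oplus\R&(3,0),\ (1,1,0,0)\\
\g_2\oplus\R&(5,0),\ (2,1,1,0)\\
\mathfrak{su}(4)&(3,2),\ (2,1,1,0),\ (1,1,1,0,0,0)\\ \hline
\end{array}
$$

{\it Cases $(3,0)$ and $(5,0)$}. A non-zero central element of $\g$ maps $E$
injectively and equivariantly into $\hT/E$. But this module has no
three-dimensional summand.

{\it Cases with $k$ entries $1$ and $k$ entries $0$}. We have $\dim\g(0)=2k+1$ and
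$\dim\hT(1)=k+1$. This contradicts Lemma~\ref{lem:flag}.

{\it Cases $(2,1)$ and $(3,2)$}. Here $\fl$ is a principal subalgebra. So $\g(0)$
is a Cartan subalgebra, and $\g(1)$ is spanned by the three simple root vectors.
Lemma~\ref{lem:flag} gives $\hT(1)=\g(0)z$. Let $X$ be a highest root vector of the
ideal $\mathfrak{su}(m)$, where $m=3$ or $4$. Then $X\in\g(m-1)$ and $Xv\ne0$,
while $Xz=0$ by \eqref{eq:dim}. Hence
$$
\g(1)Xv=X\g(1)v\subset X\g(0)z=0 .
$$
Take an irreducible summand $V'$ of $V$ such that the projection $v'$ of $v$
satisfies $Xv'\ne0$, and let $E'\subset E_{v'}$ be the projection of $E$. Then
$\mathfrak{su}(m)$ acts non-trivially on $V'$, and a highest weight of $V'^{\,\C}$
takes the value $m-1$ on $Z$. So $V'$ is $\mathfrak{su}(m)$, or $S^2\C^m$, or, for
$m=3$, the module $\C^3\otimes\R^3$.

If $V'=\mathfrak{su}(m)$, then $E'$ is the principal subalgebra and $v'$ is
regular. The non-zero space $N_{v'}$ would commute with $E'$, which is impossible.
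If $V'=S^2\C^m$, then $Zv'=0$ implies that $v'$ is fixed by a torus of corank one
in $SU(m)$. Its orbit has $\nu\ge2$, contrary to the case of
Theorem~\ref{thm:main} already proved. If $V'=\C^3\otimes\R^3=M_3(\C)$, then
$E'=c\,\mathfrak{so}(3)$ for some $c\in\C-\{0\}$. In terms of matrix units we may
put $v'=c(E_{12}-E_{21})$. Every matrix in $\hT_{v'}$ has $(3,3)$-entry zero, but
this fails for $\mathfrak{su}(3)\,c(E_{13}-E_{31})$. This contradicts
$E'\subset E_{v'}$.

{\it Cases $(2,1,1,0)$}. In both cases $Z$ is the coroot of the highest root
$\delta$. Put $X=X_\delta$. We have $\g(0)=\C Z\oplus\mathfrak c^\C$, where
$\mathfrak c\subset\g$ is the four-dimensional centralizer of $X_{\pm\delta}$. By
\eqref{eq:dim} and Lemma~\ref{lem:flag}, we have $Xz=0$, and $\hT(1)=\g(0)z$ has
dimension four.

On $Q=\{y\in V(1)\mid Xy=0\}$ the map $jy=X\bar y$ is antilinear, commutes with
$\mathfrak c$ and satisfies $j^2=-1$. So $Q$ is a quaternionic vector space. We
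have $\HH z=\C z+\C jz\subset\hT(1)\subset Q$. Put $U=\hT(1)/\HH z$, a complex
space of dimension two.

We claim that $Y\mapsto Yz$ is an isomorphism $\mathfrak c\to U$ of real vector
spaces. Indeed, if $Yz=sz+t\,jz$ with $s,t\in\C$, then
$(Y-tX-\bar t\,\overline X)(z+\bar z)\in E$. So $Y-tX-\bar t\,\overline X\in\fl$,
and its $\g(0)$-component $Y$ lies in $\C Z$. Hence $Y=0$.

Next we show that $U$ is $j$-invariant. Since $\dim\g(0)=5$, some non-zero
$Y\in\g(0)$ annihilates $z$. Its component $Y'\in\mathfrak c^\C$ is non-zero, and
$Y'z\in\C z$. By the claim, $y=\overline{Y'}z$ is non-zero in $U$. Writing
$jz=Y_0z$ with $Y_0\in\g(0)$, we get $Yjz=[Y,Y_0]z\in\hT(1)$. Therefore
$jy=Y'jz\in\hT(1)$, and $U$ is the quaternionic line spanned by $y$.

Consequently the compact connected group with Lie algebra $\mathfrak c$ has a
locally free orbit in the quaternionic projective space of $Q$ which is a
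quaternionic submanifold of real dimension four. This orbit is totally geodesic,
so it is $\HH P^1=S^4$. But $S^4$ carries no vector field without zeros. This
contradiction completes the proof.
\end{proof}

\end{document}
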